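\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Witten zeta functions of rank two and three by summation along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au found the asymptotic number of $n$-dimensional representations of each simple Lie algebra of rank two or three, by computing the positive poles and residues of its Witten zeta function, together with the value and derivative at the origin. We give a short proof of these results. Its analytic part is one lemma on the sum of an even homogeneous function along a line.
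\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be an irreducible root system of rank $r\in\{2,3\}$, with $N$ positive roots and Weyl group $W$. By Weyl's formula, the irreducible representations of the corresponding complex Lie algebra have dimensions $P_\Phi(m)/K_\Phi$ for $m\in\Z_{\geq1}^r$, where $K_\Phi:=P_\Phi(1,\ldots,1)$ and
\begin{alignat*}{2}
P_{A_2}&=m_1m_2(m_1+m_2), & P_{A_3}&=m_1m_2m_3(m_1+m_2)(m_2+m_3)(m_1+m_2+m_3),\\
P_{B_2}&=(m_1+2m_2)P_{A_2}, & P_{B_3}&=(2m_2+m_3)(m_1+2m_2+m_3)(2m_1+2m_2+m_3)P_{A_3},\\
P_{G_2}&=(m_1+3m_2)(2m_1+3m_2)P_{B_2},\quad & P_{C_3}&=(m_2+2m_3)(m_1+m_2+2m_3)(m_1+2m_2+2m_3)P_{A_3}.
\end{alignat*}
The \emph{Witten zeta function} is $K_\Phi^s\xi_\Phi(s)$, where
$$\xi_\Phi(s):=\sum_{m_1,\ldots,m_r\geq1}P_\Phi(m)^{-s}.$$
Our purpose is to give a simpler proof of the following two theorems, which collect the main results of Au \cite{Au}.

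\begin{theorem}\label{analytic}
The function $\xi_\Phi(s)$ extends meromorphically to $\mathbb{C}$, has only real poles, and grows at most polynomially in vertical strips.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Its positive poles are simple and it is analytic at $s=0$. These poles, their residues, $\xi_\Phi(0)$ and $\xi_\Phi'(0)$ are given in Tables \ref{rank2} and \ref{rank3}.
\item Its negative poles are simple, apart from possible double poles of $\xi_{B_3}$ and $\xi_{C_3}$ at $s=-\frac12,-\frac32,\ldots$. In rank two, they are the non-integers of the form $k/(N-1)$ with $k$ odd and negative.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
& $A_2$ & $B_2$ & $G_2$\\ \hline
Pole : residue & $\frac23:\ \frac{\Gamma(1/3)^3}{2\sqrt3\,\pi}$ & $\frac12:\ \frac{\Gamma(1/4)^2}{8\sqrt{2\pi}}$ & $\frac13:\ \frac{\Gamma(1/3)^3}{2^{8/3}3^{3/2}\pi}$\\
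& $\frac12:\ \zeta(\frac12)$ & $\frac13:\ \frac{1+2^{-1/3}}{3}\zeta(\frac13)$ & $\frac15:\ \frac{2^{-1/5}+18^{-1/5}}{5}\zeta(\frac15)$\\ \hline
$\xi_\Phi(0)$ & $\frac13$ & $\frac38$ & $\frac5{12}$\\ \hline
$\xi_\Phi'(0)$ & $\log(2\pi)$ & $\frac32\log(2\pi)-\frac14\log2$ & $\frac52\log(2\pi)-\frac12\log6$\\ \hline
\end{tabular}
\caption{\small Rank two.}\label{rank2}
\end{table}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|c|c|}
\hline
& $A_3$ & $B_3$ & $C_3$\\ \hline
Pole : residue & $\frac12:\ \frac{\Gamma(1/4)^4}{24\pi}$ & $\frac13:\ \frac{\Gamma(1/3)^6}{96\pi^2}$ & $\frac13:\ \frac{\Gamma(1/3)^6}{96\pi^2}$\\
& $\frac25:\ \frac{5+\sqrt5}{10}B(\frac15,\frac35)\zeta(\frac25)$ & $\frac14:\ \frac{2^{1/4}+\csc(\pi/8)}{32}\eta\,\zeta(\frac14)$ & $\frac14:\ \frac{2+\csc(\pi/8)}{32\cdot2^{1/4}}\eta\,\zeta(\frac14)$\\
& $\frac13:\ \frac23\xi_{A_2}(\frac13)$ & $\frac15:\ \frac{2^{-1/5}}{5}\xi_{B_2}(\frac15)$ & $\frac15:\ \frac15\xi_{B_2}(\frac15)$\\
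& $\frac14:\ \frac14\zeta(\frac14)^2$ & $\frac16:\ \frac16\xi_{A_2}(\frac16)$ & $\frac16:\ \frac{2^{-1/2}}{6}\xi_{A_2}(\frac16)$\\
& & $\frac17:\ \frac{2^{-3/7}}{7}\zeta(\frac17)^2$ & $\frac17:\ \frac{2^{-1/7}}{7}\zeta(\frac17)^2$\\ \hline
$\xi_\Phi(0)$ & $-\frac14$ & $-\frac5{16}$ & $-\frac5{16}$\\ \hline
$\xi_\Phi'(0)$ & $-\frac32\log(2\pi)$ & $-\frac{45}{16}\log(2\pi)+\frac9{16}\log2$ & $-\frac{45}{16}\log(2\pi)+\frac58\log2$\\ \hline
\end{tabular}
\caption{\small Rank three. Here $B$ is the beta function and $\eta:=\Gamma(\frac18)\Gamma(\frac38)/\sqrt\pi$.}\label{rank3}
\end{table}

Let $r_\Phi(n)$ count the $n$-dimensional representations of the Lie algebra up to isomorphism. Let $\alpha$ be the largest pole of $\xi_\Phi$, and for each positive pole $p$ put
$$\rho_p:=\Gamma(p+1)\zeta(p+1)K_\Phi^p\Res_{s=p}\xi_\Phi(s).$$
For a tuple $k=(k_p)$ of non-negative integers indexed by the positive poles $p\neq\alpha$, put
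$$|k|:=\sum_pk_p,\qquad j(k):=\frac{\alpha-\sum_pk_p(\alpha-p)}{\alpha+1}.$$

\begin{theorem}[{\cite[Theorem 1.4 and Section 11]{Au}}]\label{main}
As $n\to\infty$,
$$r_\Phi(n)\sim\frac{C}{n^b}\exp\Big(\sum_{j\in J}a_jn^j\Big),$$
where
\begin{align}
C&=\frac{K_\Phi^{\xi_\Phi(0)}e^{\xi_\Phi'(0)}}{\sqrt{2\pi(\alpha+1)}}\,\rho_\alpha^{(1/2-\xi_\Phi(0))/(\alpha+1)},\label{C}\\
a_j&=\frac{\rho_\alpha^{1-j}}{\alpha+1}\sum_{k:\,j(k)=j}(-1)^{|k|-1}\frac{\Gamma(j+|k|-1)}{\Gamma(j+1)}\prod_{p\neq\alpha}\frac{(\rho_p/\rho_\alpha)^{k_p}}{k_p!},\label{aj}
\end{align}
and the exponents are
\begin{itemize}[leftmargin=*]
\item $A_2$: $b=\frac35$, $J=\{\frac25,\frac3{10},\frac15,\frac1{10},0\}$;
\item $B_2$: $b=\frac7{12}$, $J=\{\frac13,\frac29,\frac19,0\}$;
\item $G_2$: $b=\frac9{16}$, $J=\{\frac14,\frac3{20},\frac1{20}\}$;
\item $A_3$: $b=1$, $J=\{\frac13,\frac4{15},\frac29,\frac15,\frac16,\frac7{45},\frac2{15},\frac19,\frac1{10},\frac4{45},\frac1{15},\frac1{18},\frac2{45},\frac1{30},\frac1{45},0\}$;
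\item $B_3,C_3$: $b=\frac{71}{64}$, $J=\{\frac14,\frac3{16},\frac3{20},\frac18,\frac3{28},\frac7{80},\frac1{16},\frac1{20},\frac5{112},\frac1{40},\frac1{140},0\}$.
\end{itemize}
\end{theorem}

\subsection{The method}
We sum $|P_\Phi|^{-s}$ over the whole weight lattice, one line at a time, and replace each sum along a line by an integral. Three things then become easy.
\begin{enumerate}[leftmargin=*]
\item The two ends of a line cancel every other pole. The points $\frac15$ for $A_3$, $\frac18$ for $B_3$ and $C_3$, and $k/5$ with $k$ even for $G_2$ therefore never arise. In \cite{Au} they are removed by separate calculations.
\item One formula gives all the residues at positive poles. It involves only beta integrals and the two-dimensional Selberg integral, so no creative telescoping or hypergeometric transformations are needed.
\item Suppose that the points on the walls are included in the sum, with their vanishing factors omitted. The result has a double zero at $s=0$, by a divisibility argument (Proposition \ref{doublezero}). Thus $\xi_\Phi(0)$ and $\xi'_\Phi(0)$ follow from $\zeta(0)$ and $\zeta'(0)$ by counting. No integral is evaluated, and the constants $\zeta'(-1)$, $\zeta'(-2)$, $\gamma$ and $\pi^2$, which cancel at the end of the calculation in \cite{Au}, do not appear.
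\end{enumerate}
To pass from Theorem \ref{analytic} to Theorem \ref{main} we use the general partition theorem of \cite{BBBF}, as Au does. All other inputs are classical. The values at negative integers, which are also studied in \cite{Au}, play no role in these theorems and are not treated here.

\subsection{Earlier work}
Theorem \ref{main} is due to Romik \cite{Romik} for $A_2$ and to Bridges, Brindle, Bringmann and Franke \cite{BBBF} for $B_2$. Rutard \cite{Rutard} obtained the values at the origin in rank two and the form of the asymptotic for $G_2$.

Parts of Theorem \ref{analytic} have since been extended to arbitrary rank. Matuzas \cite{M1} evaluated the leading residue by the Macdonald--Mehta--Opdam identity. He obtained a formula for the residues attached to faces of the chamber, using Mellin--Barnes integrals and a resolution of the boundary \cite{M2,M3}; our formula \eqref{residue} is a case of his results. He also evaluated wall integrals \cite{M3,M4} and explained the regularity at $\frac15$ and $\frac18$ by a symmetry and Stokes argument \cite{M5}. Au and Onodera \cite{AO} found $\xi_\Phi(0)$ and $\xi'_\Phi(0)$ for every root system. They too sum over the whole lattice, as Zagier \cite{Zagier} did, and apply inclusion--exclusion over flats; formula \eqref{origin} below is a case of theirs. Their proof rests on $N$-fold Mellin transforms, Hadamard finite parts and valuations on cones. Proposition \ref{doublezero} replaces these tools in rank at most three, and we make no claim in higher rank.

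Continuing such series by Euler--Maclaurin summation goes back to Mahler \cite{Mahler}; see \cite{Paycha} for sums of symbols over lattices. The cancellation in point (1) is the familiar one for the distribution $|u|^\lambda$ \cite[Chapter I]{GS}.

\medskip
Section 2 proves the summation lemma, and Section 3 deduces the meromorphic continuation. Poles and residues occupy Section 4, and the origin Section 5. Section 6 proves Theorem \ref{main}. Section \ref{nonzero}, which is not needed for that theorem, shows that none of the residues vanishes; for $G_2$ this is \cite[Conjecture 5.6]{Au}.

\section{Summation along a line}

Fix an arbitrarily large number $R>1$, and let $\s=(s_1,\ldots,s_N)$ range over the tube $|\Re(s_j)|<R$. We call a function of $\s$ \emph{tame} if it is holomorphic on this tube and bounded there by a polynomial in $|\s|$.

Let $V$ be a Euclidean space and $d=d(\s)$ an affine function with real coefficients. A \emph{family of degree $-d$} on $V$ is a smooth function $g$ on $V\setminus\{0\}$, depending on $\s$, such that
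$$g(tx)=|t|^{-d}g(x)\qquad\text{for all real }t\neq0,$$
and such that $g$ and each of its $x$-derivatives are tame, locally uniformly in $x$. In particular, $g$ is even. We write $\partial_x$ for the derivative in the direction $x$.

\begin{lemma}\label{line}
Let $g$ be a family of degree $-d$ on $V$, where $\dim V\geq2$ and $\Re(d)>1$ somewhere in the tube. Let $v\in V\setminus\{0\}$. For $x\notin\R v$ and $\Re(d)>1$, define
$$Ig(x):=\int_\R g(x+tv)\,dt,\qquad Eg(x):=\sum_{n\in\Z}g(x+nv)-Ig(x).$$
Then the following hold for every sufficiently large integer $M$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $Eg(x)$ extends holomorphically to the tube, and is bounded by $\operatorname{dist}(x,\R v)^{1-\Re(d)-M}$ times a polynomial in $|\s|$.
\item After multiplication by $\prod(d-1+k)$, taken over even $k$ with $0\leq k<M$, the function $Ig$ extends to a family of degree $1-d$ on $V/\R v$. The residue of $Ig(x)$ at $d=1-k$, with respect to $d$, is $\frac{2}{k!}\partial_x^kg(v)$.
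\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ so large that $\Re(d)+M>2$ on the tube. The Euler--Maclaurin formula gives
\begin{equation}\label{E}
Eg(x)=\frac{(-1)^{M+1}}{M!}\int_\R B_M(\{t\})\,(\partial_v^Mg)(x+tv)\,dt,
\end{equation}
where $B_M$ is the Bernoulli polynomial. Since $\partial_v^Mg$ is positively homogeneous of degree $-d-M$, this proves (a).

In $Ig(x)$, substitute $t=1/u$ on $|t|>1$. That part of the integral becomes $\int_{-1}^1|u|^{d-2}g(v+ux)\,du$. By Taylor's theorem,
$$g(v+ux)=\sum_{k<M}\frac{u^k}{k!}\partial_x^kg(v)+T_M(u,x),$$
where $T_M$ and its $x$-derivatives are bounded by $|u|^M$ times a polynomial in $|\s|$, locally uniformly in $x\notin\R v$. The odd powers of $u$ integrate to zero, so
\begin{equation}\label{I}
Ig(x)=\int_{-1}^1g(x+tv)\,dt+\sum_{\substack{k<M\\ k\text{ even}}}\frac{2\,\partial_x^kg(v)}{k!\,(d-1+k)}+\int_{-1}^1|u|^{d-2}T_M(u,x)\,du.
\end{equation}
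Both integrals, and all their $x$-derivatives, are tame. The identities $Ig(x+tv)=Ig(x)$ and $Ig(tx)=|t|^{1-d}Ig(x)$ hold for $\Re(d)>1$, and hence everywhere. This proves (b).
\end{proof}

Formulas \eqref{E} and \eqref{I} are \emph{pointwise in $\s$}: at a given $\s$ they involve only the function $g$ and the number $d$ at that same $\s$.

\section{Meromorphic continuation}

Let $\Lambda$ be a lattice of full rank in $V$, where $\dim V\leq3$. Let $\ell_1,\ldots,\ell_N$ be non-zero linear forms that are integral on $\Lambda$ and span $V^*$. A \emph{flat} is an intersection of some of their kernels, $V$ included. The letter $X$ always denotes a flat of dimension one, and $H$ a flat of dimension two in rank three. Put
$$P^{-\s}:=\prod_j|\ell_j|^{-s_j},\qquad Z_\Lambda[g]:=\sideset{}{'}\sum_{\lambda\in\Lambda}g(\lambda)P^{-\s}(\lambda),\qquad Z_\Lambda:=Z_\Lambda[1],$$
where the prime omits the points at which some $\ell_j$ vanishes. For bounded $g(\lambda)$, the series converges absolutely when all $\Re(s_j)>1$, since the $\ell_j$ contain a basis of $V^*$.

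For a flat $Y\neq0$, factor $P^{-\s}=P_Y^{-\s}Q_Y^{-\s}$, where $P_Y$ contains the forms that vanish on $Y$ and $Q_Y$ contains the others. Let $n_Y$ be the number of forms in $Q_Y$, and $\sigma_Y$ the sum of their exponents $s_j$. We equip the lattice $\Lambda\cap Y$ with the forms in $Q_Y$, and the lattice $\Lambda/Y:=\Lambda/(\Lambda\cap Y)$ with those in $P_Y$. Each form keeps its variable $s_j$.

In rank one, with $\Lambda=\Z w$ and $g$ of degree $-d$, we have
\begin{equation}\label{Z1}
Z_\Lambda[g]=2\zeta(d+\sigma_V)\,g(w)P^{-\s}(w).
\end{equation}

In higher rank, let $U_X$ be the open subset of the projective space of $V$ on which no form in $Q_X$ vanishes. These sets form a cover, because $x\in U_X$ whenever $X$ lies in the smallest flat containing $x$. Choose a smooth partition of unity $(\chi_X)$ subordinate to this cover, and regard each $\chi_X$ as a function on $V\setminus\{0\}$. Then
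\begin{itemize}[leftmargin=*]
\item $\chi_XQ_X^{-\s}$, extended by zero, is a family of degree $-\sigma_X$;
\item $\chi_X=1$ near $X\setminus\{0\}$, since $X\notin U_{X'}$ for $X'\neq X$.
\end{itemize}

Let $g$ be a family of degree $-d$, with $\Re(d)\geq0$ when all $\Re(s_j)>1$. Insert $1=\sum_X\chi_X$ into $Z_\Lambda[g]$. In the term belonging to $X$, sum first over the cosets of $\Lambda\cap X=\Z v_X$, on which $P_X^{-\s}$ is constant. Apply Lemma \ref{line} with $v=v_X$, and write $I_X$ for the corresponding operator $I$. This gives the recursion
\begin{equation}\label{rec}
Z_\Lambda[g]=\sum_XZ_{\Lambda/X}\big[I_X(\chi_XQ_X^{-\s}g)\big]+(\text{a tame function}).
\end{equation}
The last term is the sum of the errors $E$ over the lattices $\Lambda/X$, weighted by $P_X^{-\s}$. It is tame by Lemma \ref{line}(a), because the weights grow at most like a fixed power of the lattice point.

\subsection{Rank 2}
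Complete $v_X$ to a basis $v_X,w_X$ of $\Lambda$. Equations \eqref{Z1} and \eqref{rec} give
\begin{equation}\label{Z2}
Z_\Lambda[g]=2\zeta(d+\sigma_V-1)\sum_XP_X^{-\s}(w_X)\,I_X(\chi_XQ_X^{-\s}g)(w_X)+(\text{a tame function}).
\end{equation}
The term indexed by $X$ has at most simple poles along $d+\sigma_X\in\{1,-1,-3,\ldots\}$. In particular, $Z_\Lambda$ is holomorphic at $\s=0$.

\subsection{Rank 3}
Apply \eqref{rec} with $g=1$, and then apply \eqref{Z2} to each $\Lambda/X$ with
$$g_X:=I_X(\chi_XQ_X^{-\s}),\qquad d=\sigma_X-1,$$
having first cleared the poles of $g_X$ as in Lemma \ref{line}(b). The one-dimensional flats of $V/X$ are the $H/X$ with $H\supset X$, and $d+\sigma_{H/X}=\sigma_H-1$. Therefore
\begin{equation}\label{Z3}
Z_\Lambda=\sum_XA_X+2\zeta(\sigma_V-2)\sum_{X\subset H}G_{X,H}.
\end{equation}
Here $A_X$ and $G_{X,H}$ are tame functions divided by products of distinct linear factors, and these factors vanish along
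\begin{equation}\label{polar}
\begin{aligned}
&\sigma_X\in\{1,-1,-3,\ldots\}&&\text{for }A_X,\\
&\sigma_X\in\{1,-1,-3,\ldots\}\ \text{ or }\ \sigma_H\in\{2,0,-2,\ldots\}&&\text{for }G_{X,H}.
\end{aligned}
\end{equation}
Let $v,w,u$ be a basis of $\Lambda$ with $v\in X$ and $w\in H$. For $\Re(\sigma_X)>1$ and $\Re(\sigma_H)>2$, the definition of $I$ gives the convergent integral
\begin{equation}\label{G}
G_{X,H}=\int_\R\int_\R(\chi_X\,\chi_{H/X}\,P^{-\s})(u+t'w+tv)\,dt\,dt'.
\end{equation}

\section{Poles and residues of $\xi_\Phi(s)$}

In this section $\Lambda=\Z^r$ is the weight lattice, with the fundamental weights $\omega_i$ as its standard basis. The $\ell_j$ are the positive coroots, that is, the linear factors of $P_\Phi$. The Weyl group permutes the $|\ell_j|$ and acts simply transitively on the chambers, so
$$Z_\Lambda(s):=Z_\Lambda(s,\ldots,s)=|W|\,\xi_\Phi(s).$$
On this diagonal, $\sigma_Y=n_Ys$. Since $R$ is arbitrary, \eqref{Z2} and \eqref{Z3} show that $\xi_\Phi$ is meromorphic on $\mathbb{C}$, with real poles and polynomial growth in vertical strips.

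For non-empty $S\subset\{1,\ldots,r\}$, let $F_S:=\sum_{i\in S}\R_{>0}\,\omega_i$ be the corresponding face of the dominant chamber. Let $Q_S$ be the product of the $n_S$ forms $\ell_j$ that do not vanish on $F_S$. Let $\Phi_S$ be the root system obtained by \emph{deleting} the nodes in $S$, and let $W_S$ be its Weyl group; we agree that $\xi_\varnothing=1$. The following facts are standard \cite[Section 1.12]{Humphreys}:
\begin{equation}\label{faces}
\text{each face of each chamber is conjugate to exactly one $F_S$, and $F_S$ has $|W|/|W_S|$ conjugates.}
\end{equation}
Table \ref{data} lists the data for $S=\{i\}$, where $c_i:=Q_i(\omega_i)$ is the product of the non-zero coefficients of $m_i$ in the $\ell_j$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
& $A_2$ & $B_2$ & $G_2$ & $A_3$ & $B_3$ & $C_3$\\ \hline
$N$ & 3 & 4 & 6 & 6 & 9 & 9\\
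$|W|$ & 6 & 8 & 12 & 24 & 48 & 48\\
$n_i$ & $2,2$ & $3,3$ & $5,5$ & $3,4,3$ & $5,7,6$ & $5,7,6$\\
$c_i$ & $1,1$ & $1,2$ & $2,18$ & $1,1,1$ & $2,8,1$ & $1,2,8$\\
$\Phi_i$ & $A_1,A_1$ & $A_1,A_1$ & $A_1,A_1$ & $A_2,A_1^2,A_2$ & $B_2,A_1^2,A_2$ & $B_2,A_1^2,A_2$\\ \hline
\end{tabular}
\caption{\small The edges of the dominant chamber.}\label{data}
\end{table}

\subsection{Location of the poles}
On the diagonal, $g_X=I_X(\chi_XQ_X^{-s})$ has no pole at an integer $s$. Indeed, suppose that $s\in\Z$ and $n_Xs=1-k$ with $k\geq0$ even. Then $s<0$, and near $v_X$ the function $\chi_XQ_X^{-s}$ is a polynomial of degree $k-1$. The residue in Lemma \ref{line}(b) is therefore zero.

In rank two, \eqref{Z2} now leaves only simple poles, at $2/N$ and at the non-integers $k/(N-1)$ with $k\leq1$ odd. In rank three, a double pole in \eqref{Z3} requires a non-integer $s\leq1/n_X$ for which $n_Xs$ and $(N-1)s$ are both integers. By Table \ref{data}, the numbers $n_X$ and $N-1$ are coprime unless they are $6$ and $8$, and in that case $s\in\{-\frac12,-\frac32,\ldots\}$. This proves Theorem \ref{analytic}(b), up to the non-vanishing established in Section \ref{nonzero}.

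The only possible positive poles are the numbers $\dim Y/n_Y$. By Table \ref{data}, they increase strictly with $\dim Y$:
\begin{equation}\label{order}
\frac1{N-1}<\frac2N\quad(r=2),\qquad\qquad\frac1{n_i}<\frac2{N-1}<\frac3N\quad(r=3).
\end{equation}
Hence they are at most simple.

\subsection{Residues at positive poles}
Let $F$ be an open cone in a flat $Y$ of dimension $k$, and let $f\geq0$ be positively homogeneous of degree $-k$. Put
$$\langle f\rangle_F:=\int_{\{x\in F:\ 1<\nu(x)<e\}}f(x)\,dx,$$
where $dx$ gives $\Lambda\cap Y$ covolume one, and $\nu$ is positively homogeneous of degree one and positive almost everywhere. Polar coordinates show that this does not depend on $\nu$. Suppose that $\nu=|x_k|$ is the absolute value of one coordinate in a lattice basis. Then $\langle f\rangle_F$ is the integral of $f$ over the slices $x_k=\pm1$ of $F$. In particular, if $f$ is even, $\langle f\rangle_Y$ is twice the integral over $x_k=1$.

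\begin{proposition}
For $p>0$,
\begin{equation}\label{residue}
\Res_{s=p}\xi_\Phi(s)=\sum_{S:\ |S|=pn_S}\frac{\Omega_S}{n_S}\,\xi_{\Phi_S}(p),\qquad\Omega_S:=\langle Q_S^{-p}\rangle_{F_S}.
\end{equation}
\end{proposition}

\begin{proof}
Up to a null set, a flat $Y$ is the disjoint union of the faces that span it. If one of them is conjugate to $F_S$, then $Z_{\Lambda/Y}=|W_S|\xi_{\Phi_S}$, where $Z_{\Lambda/V}:=1$. By \eqref{faces}, it therefore suffices to prove
$$\Res_{s=p}Z_\Lambda(s)=\sum_{Y:\ \dim Y=pn_Y}\frac{\langle Q_Y^{-p}\rangle_Y}{n_Y}\,Z_{\Lambda/Y}(p).$$
By \eqref{order}, the flats in this sum have a common dimension $k$. Moreover, the integrations attached to flats of smaller dimension converge at $s=p$, and the steps attached to flats of larger dimension have no pole there.

Suppose $k=r$. The pole comes from the zeta factor in \eqref{Z2} or \eqref{Z3}, which has residue $1/N$. In rank three, \eqref{G} says that $2G_{X,H}=\langle\chi_X\chi_{H/X}P^{-p}\rangle_V$, and these add up to $\langle P^{-p}\rangle_V$. In rank two, the corresponding terms are $\langle\chi_XP^{-p}\rangle_V$, with the same sum.

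Suppose $k=1$. The pole comes from $g_X$ in \eqref{rec}. At $s=p$, the family $(\sigma_X-1)g_X$ has degree zero and equals the constant $2Q_X^{-p}(v_X)=\langle Q_X^{-p}\rangle_X$. The continuation of $Z_{\Lambda/X}[\,\cdot\,]$ is pointwise in $\s$, so $X$ contributes $\langle Q_X^{-p}\rangle_XZ_{\Lambda/X}(p)/n_X$.

Suppose $k=2$ and $r=3$. The pole comes from the $t'$-integration in \eqref{G}. Lemma \ref{line}(b) gives
$$\Res_{s=p}G_{X,H}=\frac{2P_H^{-p}(u)}{n_H}\int_\R(\chi_XQ_H^{-p})(w+tv)\,dt=\frac{P_H^{-p}(u)}{n_H}\langle\chi_XQ_H^{-p}\rangle_H.$$
The $\chi_X$ with $X\subset H$ add up to $1$ on $H$, since the others vanish there. Finally, $\sigma_H=2$ and \eqref{Z1} give $2\zeta(\sigma_V-2)P_H^{-p}(u)=Z_{\Lambda/H}(p)$.
\end{proof}

\subsection{Some definite integrals}
For $S=\{i\}$ we have $\Omega_S=c_i^{-p}$. The residues at the points $1/n_i$ can thus be read off from Table \ref{data}, using $\xi_{A_1}=\zeta$ and $\xi_{A_1^2}=\zeta^2$. We now compute the other $\Omega_S$. We use the reflection and duplication formulas freely, in particular $\Gamma(\frac16)=2^{-1/3}(3/\pi)^{1/2}\Gamma(\frac13)^2$. We also use Selberg's integral in two variables \cite[Theorem 8.1.1]{AAR}: for $a,b>0$ and $c>-\min(\frac12,a,b)$,
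\begin{align*}
\mathcal S(a,b,c)&:=\iint_{0<x<y<1}(xy)^{a-1}\big((1-x)(1-y)\big)^{b-1}(y-x)^{2c}\,dx\,dy\\
&\phantom{:}=\frac{\Gamma(a)\Gamma(b)\Gamma(a+c)\Gamma(b+c)\Gamma(1+2c)}{2\,\Gamma(a+b+c)\Gamma(a+b+2c)\Gamma(1+c)}.
\end{align*}

\begin{example}[Rank two, $p=2/N$]
Take polar coordinates $(t,\theta)$ for a $W$-invariant metric, so that the chamber is $0<\theta<\pi/N$. The $N$ walls are equally spaced, so $P_\Phi=at^N\sin N\theta$ for some $a>0$. Put $l=|\omega_1||\omega_2|$ and $h=N\sin(\pi/N)$. Then $dm_1\,dm_2=N(lh)^{-1}t\,dt\,d\theta$. Also $c_1=\partial_{\omega_2}P_\Phi(\omega_1)=ah|\omega_1|^{N-1}|\omega_2|$, and symmetrically for $c_2$, so $c_1c_2=a^2h^2l^N$. Hence
$$\Omega_{12}=\frac{Na^{-2/N}}{lh}\int_0^{\pi/N}(\sin N\theta)^{-2/N}d\theta=(c_1c_2)^{-1/N}h^{2/N-1}B\Big(\frac12,\frac12-\frac1N\Big).$$
For $N=3,4,6$, the beta value is respectively
$$\frac{3\,\Gamma(\frac13)^3}{2^{4/3}\pi},\qquad\frac{\Gamma(\frac14)^2}{\sqrt{2\pi}},\qquad\frac{\sqrt3\,\Gamma(\frac13)^3}{2^{4/3}\pi}.$$
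The numbers $\Omega_{12}/N$ form the first row of Table \ref{rank2}.
\end{example}

\begin{example}[$A_3$]
Use the slice $m_1+m_2+m_3=1$. With $x=m_1$ and $y=m_1+m_2$, we have $P_{A_3}=xy(1-x)(1-y)(y-x)$. So at $p=\frac12$,
$$\Omega_{123}=\mathcal S(\tfrac12,\tfrac12,-\tfrac14)=\frac{\Gamma(\frac14)^4}{4\pi}.$$
On the walls, in a suitable coordinate $0<t<1$, we have $Q_{12}=Q_{23}=t^2(1-t)$ and $Q_{13}=t^2(1-t)^2$. So at $p=\frac25$,
$$\Omega_{12}+\Omega_{23}+\Omega_{13}=2B(\tfrac15,\tfrac35)+B(\tfrac15,\tfrac15)=\big(2+2\cos\tfrac\pi5\big)B(\tfrac15,\tfrac35)=\tfrac{5+\sqrt5}2B(\tfrac15,\tfrac35).$$
\end{example}

\begin{example}[$C_3$ and $B_3$]
In the lattice coordinates $x_i=m_i+\cdots+m_3$, we have $P_{C_3}=x_1x_2x_3\prod_{i<j}(x_i^2-x_j^2)$. Use the slice $x_1=1$. At $p=\frac13$, the substitution $x=x_3^2$, $y=x_2^2$ gives
$$\Omega_{123}=\tfrac14\mathcal S(\tfrac13,\tfrac23,-\tfrac16)=\frac{3\,\Gamma(\frac13)^6}{32\pi^2}.$$
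The walls $F_{23},F_{13},F_{12}$ meet the slice in the points $(1,1,t)$, $(1,t,t)$, $(1,t,0)$ with $0<t<1$. There $Q_S$ equals $2t(1-t^2)^2$, $2t^3(1-t^2)^2$, $t^3(1-t^2)$, respectively. So at $p=\frac14$,
$$(\Omega_{23},\Omega_{13},\Omega_{12})=\big(2^{-5/4}B(\tfrac38,\tfrac12),\ 2^{-5/4}B(\tfrac18,\tfrac12),\ \tfrac12B(\tfrac18,\tfrac34)\big)=2^{-5/4}\eta\,\big(\sin\tfrac\pi8,\ \cos\tfrac\pi8,\ 1\big),$$
and $\sin\frac\pi8+\cos\frac\pi8=\frac12\csc\frac\pi8$.

For $B_3$, observe that $P_{B_3}(m_1,m_2,2m_3)=8P_{C_3}(m_1,m_2,m_3)$. If $3\in S$, this change of variables shows that $\Omega_S$ is $2\cdot8^{-p}$ times its value for $C_3$. On the remaining wall, $Q_{12}$ is $4$ times its value for $C_3$. Thus $\Omega_{123}$ is unchanged, while $\Omega_{23},\Omega_{13},\Omega_{12}$ are multiplied by $2^{1/4},2^{1/4},2^{-1/2}$.
\end{example}

Inserting these values into \eqref{residue}, with $n_S=N$ for the chamber and $n_S=N-1$ for a wall, gives the remaining residues in Table \ref{rank3}.

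\subsection{Non-vanishing of the residues}\label{nonzero}
The Riemann zeta function has no real non-integer zeros. The residues in the tables are therefore non-zero by part (a) of the next proposition.

\begin{proposition}
Let $\Phi$ have rank two.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\xi_\Phi(s)>0$ for $0<s<1/(N-1)$.
\item Every non-integer $s_0=(1-2m)/(N-1)$ with $m\in\Z_{\geq0}$ is a pole of $\xi_\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) On the open quadrant, let $f=\frac{\partial^2}{\partial x\,\partial y}P_\Phi(x,y)^{-s}$. This function is homogeneous, is positive for $s>0$, and is $O(|P_\Phi^{-s}|/xy)$. For $\Re(s)>2/N$ we have $\xi_\Phi(s)=\iint\lfloor x\rfloor\lfloor y\rfloor f$. By homogeneity, $\iint_{x+y>1}xyf$ continues across $\Re(s)=2/N$ as $-\iint_{x+y<1}xyf$. So for $1/(N-1)<\Re(s)<2/N$,
\begin{align*}
\xi_\Phi(s)&=\iint\big(\{x\}\{y\}-x\{y\}-y\{x\}\big)f\\
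&=\iint\{x\}\{y\}f+\zeta(Ns-1)\int_0^\infty\big(P_\Phi(t,1)^{-s}+P_\Phi(1,t)^{-s}\big)\,dt.
\end{align*}
The second line uses integration by parts, homogeneity, and $\zeta(z)=-z\int_0^\infty\{y\}y^{-z-1}dy$ for $0<\Re(z)<1$. Its double integral converges for $0<\Re(s)<2/N$ and is positive for real $s$. Its single integral continues to $0<\Re(s)<1/(N-1)$ on subtracting $(c_1t^{N-1})^{-s}+(c_2t^{N-1})^{-s}$ from the integrand. For real $s$ in this range, the new integrand is negative, and so is $\zeta(Ns-1)$.

(b) By \eqref{Z2} and Lemma \ref{line}(b), the residue is $\zeta(s_0-2m)\neq0$ times a positive combination of the numbers $\partial_{w_X}^{2m}Q_X^{-s_0}(v_X)$. Being residues of $I_X$, these depend only on $w_X$ modulo $X$, so we may take $w_X$ orthogonal to $X$. With $X$ as the real axis, $P_\Phi$ is proportional to $\operatorname{Im}(z^N)$. Each of the numbers is thus a positive multiple of the coefficient of $y^{2m}$ in $q(y)^{-s_0}$, where $q(y)=\operatorname{Im}\big((1+iy)^N\big)/(Ny)$.

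For $N=3,4$, we have $q=1-y^2/3$ and $q=1-y^2$, and the coefficient is non-zero by the binomial theorem. For $N=6$, we have $q=1-\frac{10}3y^2+y^4$, and the coefficient is
$$\sum_{0\leq j\leq m/2}\binom{-s_0}{m-j}\frac{(m-j)!}{j!\,(m-2j)!}\Big(-\frac{10}3\Big)^{m-2j}.$$
Since $v_5(s_0)=-1$, the $j$-th term has $5$-adic valuation $-j-v_5(j!)-v_5((m-2j)!)$. For $j=\lfloor m/2\rfloor-i$ with $i\geq1$, this exceeds the valuation of the last term by at least $i-v_5((2i+1)!)\geq i/2$. Hence the sum is non-zero.
\end{proof}

\section{Calculating $\xi_\Phi(0)$ and $\xi_\Phi'(0)$}

We return to the setting of Section 3, with $r=\dim V$. When $r=3$ we assume that no two forms are proportional, as is the case for positive coroots. Define the \emph{completed sum}
\begin{equation}\label{hat}
\widehat Z_\Lambda(\s):=\sum_{\lambda\in\Lambda}\prod_j\max(1,|\ell_j(\lambda)|)^{-s_j}=1+\sum_{Y\neq0}Z_{\Lambda\cap Y}(\s).
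\end{equation}
The second expression comes from sorting the points $\lambda$ by the smallest flat $Y$ containing them. It provides the meromorphic continuation.

\begin{proposition}\label{doublezero}
If $r\in\{2,3\}$, then $\widehat Z_\Lambda(s,\ldots,s)=O(s^2)$ as $s\to0$.
\end{proposition}

\begin{proof}
Choose any $r$ independent forms, say $\ell_1,\ldots,\ell_r$, and restrict $\widehat Z_\Lambda$ to the subspace where $s_j=0$ for $j>r$. No polar hyperplane contains this subspace, since every $\sigma_Y$ involves one of $s_1,\ldots,s_r$. When these $r$ variables have real part greater than $1$, the restriction is given by the series \eqref{hat}, by dominated convergence as the other $s_j$ decrease to $0$.

The map $(\ell_1,\ldots,\ell_r)$ identifies $\Lambda$ with a union of cosets of $q\Z^r$ in $\Z^r$, for some $q\geq1$. The restriction is therefore a finite sum of products $h_{a_1}(s_1)\cdots h_{a_r}(s_r)$, where
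$$h_a(s):=\sum_{n\equiv a\ (q)}\max(1,|n|)^{-s}=\begin{cases}1+2q^{-s}\zeta(s),&a=0,\\ q^{-s}\big(\zeta(s,\frac aq)+\zeta(s,1-\frac aq)\big),&0<a<q.\end{cases}$$
The Hurwitz zeta function satisfies $\zeta(0,x)=\frac12-x$, so $h_a(0)=0$. Hence the restriction vanishes for $s_r=0$.

If $r=2$, this shows that $\widehat Z_\Lambda$ vanishes on every coordinate axis. It is holomorphic at $\s=0$, so it has no constant or linear term, and we are done.

If $r=3$, it shows that $\widehat Z_\Lambda$ vanishes on every coordinate $2$-plane, away from its poles. Write $\sigma=\sigma_V$. By \eqref{polar}, the only polar hyperplanes through the origin are $\sigma_H=\sigma-s_j=0$, where $H=\ker\ell_j$. In \eqref{Z3} they occur with the factor $\zeta(\sigma-2)$, which is divisible by $\sigma$. So near the origin, $\widehat Z_\Lambda$ is a combination, with holomorphic coefficients, of $1$ and the functions
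$$\frac{\sigma}{\sigma-s_j}=1+\frac{s_j}{\sigma-s_j}.$$
Every holomorphic germ is a constant plus a combination of the $s_j$. We can therefore write
$$\widehat Z_\Lambda(\s)=a+\sum_{j=1}^N\frac{s_jD_j(\s)}{\sigma-s_j},$$
with $a$ constant and the $D_j$ holomorphic at $0$. On the $(s_i,s_j)$-plane, clearing denominators gives
$$a\,s_is_j+s_i^2D_i+s_j^2D_j=0.$$
The coefficient of $s_is_j$ shows that $a=0$. Then $s_j^2$ divides the restriction of $D_i$ to this plane, so $D_i$ has no constant term and no linear term in $s_i$ or $s_j$. Since $j\neq i$ is arbitrary, $D_i(\s)=O(|\s|^2)$. On the diagonal, $\widehat Z_\Lambda=\sum_jD_j/(N-1)=O(s^2)$.
\end{proof}

Now let $\Lambda$ be the weight lattice again. A line $X$ lies in $N_X:=N-n_X$ of the hyperplanes $\ker\ell_j$. The indicator function of the complement of all the hyperplanes is
\begin{alignat*}{2}
&\mathbf 1_V-\sum_X\mathbf 1_X+(N-1)\mathbf 1_{\{0\}}&&\text{if }r=2,\\
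&\mathbf 1_V-\sum_H\mathbf 1_H+\sum_X(N_X-1)\mathbf 1_X+\Big(N-1-\sum_X(N_X-1)\Big)\mathbf 1_{\{0\}}\qquad&&\text{if }r=3.
\end{alignat*}
Hence $|W|\xi_\Phi(s)$ is the same combination of the sums $\widehat Z_{\Lambda\cap Y}(s,\ldots,s)$. The origin contributes $1$, and flats of dimension at least two contribute $O(s^2)$ by Proposition \ref{doublezero}. A line through a conjugate of $\omega_i$ contributes
$$1+2c_i^{-s}\zeta(n_is)=s\big(\log c_i-n_i\log(2\pi)\big)+O(s^2).$$

Each line consists of two rays, and by \eqref{faces} there are $|W|/|W_i|$ rays of type $i$. Here $|W_i|=2$ if $r=2$, and $|W_i|=2(N-n_i)$ if $r=3$. Putting $\kappa_i:=-\frac14$ for $r=2$ and $\kappa_i:=\frac{N-n_i-1}{4(N-n_i)}$ for $r=3$, we find that $\xi_\Phi$ is analytic at $0$, with
\begin{equation}\label{origin}
\xi_\Phi(0)=\frac{N-1}{|W|}-\begin{cases}0,&r=2,\\ \sum_i\kappa_i,&r=3,\end{cases}\qquad\quad\xi_\Phi'(0)=\sum_{i=1}^r\kappa_i\big(\log c_i-n_i\log(2\pi)\big).
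\end{equation}
We have $(\kappa_i)=(\frac16,\frac18,\frac16)$ for $A_3$, and $(\kappa_i)=(\frac3{16},\frac18,\frac16)$ for $B_3$ and $C_3$. Table \ref{data} now gives the last two rows of Tables \ref{rank2} and \ref{rank3}. This completes the proof of Theorem \ref{analytic}.

\begin{example}
For $B_3$ the whole calculation is $\xi_{B_3}(0)=\frac8{48}-\frac{23}{48}=-\frac5{16}$ and
$$\xi_{B_3}'(0)=\tfrac3{16}\log2+\tfrac18\log8-\big(\tfrac{15}{16}+\tfrac78+1\big)\log(2\pi)=\tfrac9{16}\log2-\tfrac{45}{16}\log(2\pi).$$
\end{example}

\section{Number of representations}

For $f:\Z_{\geq1}\to\Z_{\geq0}$, put
$$L(s):=\sum_{n\geq1}\frac{f(n)}{n^s},\qquad\sum_{n\geq0}p_f(n)q^n:=\prod_{n\geq1}(1-q^n)^{-f(n)}.$$
We quote the following result, in the form in which it is also used in \cite[Section 11]{Au}.

\begin{theorem}[{\cite[Theorem 1.4, with the exponent from Sections 3 and 4]{BBBF}}]\label{partition}
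Suppose that for every prime there are infinitely many $n$ not divisible by it with $f(n)>0$. Suppose also that $L$ converges somewhere and continues meromorphically to $\Re(s)\geq-\delta$ for some $\delta>0$, with polynomial growth in vertical strips, and that its poles $p$ in this region are simple, real and positive. Let $\alpha$ be the largest pole, let $\rho_p=\Gamma(p+1)\zeta(p+1)\Res_{s=p}L(s)$, and let $z_n\sim(\rho_\alpha/n)^{1/(\alpha+1)}$ solve $\sum_p\rho_pz_n^{-p-1}=n$. Then\footnote{In \cite{BBBF} the exponent is evaluated at the exact saddle point. By Lemma 3.2 there, this point is $z_n+O(z_n^{1+\alpha})$. Since $z_n$ is a critical point of the exponent, the resulting difference is $O(z_n^\alpha)=o(1)$.}
$$p_f(n)\sim\frac C{n^b}\exp\Big(nz_n+\sum_p\frac{\rho_p}pz_n^{-p}\Big),$$
where
$$C=\frac{e^{L'(0)}\rho_\alpha^{(1/2-L(0))/(\alpha+1)}}{\sqrt{2\pi(\alpha+1)}},\qquad b=\frac{1-L(0)+\alpha/2}{\alpha+1}.$$
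\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f(n)$ count the irreducible representations of dimension $n$. Then $L(s)=K_\Phi^s\xi_\Phi(s)$, and $p_f=r_\Phi$ by complete reducibility. The first hypothesis holds because $P_\Phi(t,\ldots,t)/K_\Phi=t^N$ is a dimension for every integer $t\geq1$. The others hold by Theorem \ref{analytic}. This gives \eqref{C} and the stated values of $b$.

It remains to expand the exponent. Put $\theta=1/(\alpha+1)$, $x=(n/\rho_\alpha)^\theta$, $z_n=x^{-1}w^{-\theta}$ and $\varepsilon_p=(\rho_p/\rho_\alpha)x^{p-\alpha}$. The equation for $z_n$ becomes
$$w=1-\sum_{p\neq\alpha}\varepsilon_pw^{(p+1)\theta},$$
and the exponent becomes $\rho_\alpha x^\alpha\Psi$, where
$$\Psi=w^{-\theta}+\frac{w^{\alpha\theta}}\alpha+\sum_{p\neq\alpha}\frac{\varepsilon_pw^{p\theta}}p.$$
Both $w$ and $\Psi$ are analytic functions of $\varepsilon$ near $0$, with $w(0)=1$. The equation for $w$ says that the expression for $\Psi$ is stationary in $w$, so $\partial\Psi/\partial\varepsilon_p=w^{p\theta}/p$.

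Lagrange's theorem \cite[Section 7.32]{WW} states that, for small analytic $\varphi$, the solution of $w=1+\varphi(w)$ near $1$ satisfies
$$h(w)=h(1)+\sum_{m\geq1}\frac1{m!}(h'\varphi^m)^{(m-1)}(1).$$
Apply it to $h(w)=w^{p\theta}/p$ and integrate in $\varepsilon_p$. The monomial $\varepsilon^k$ with $k_p\geq1$ arises from $m=|k|-1$, where the power of $w$ being differentiated is $j(k)+|k|-2$. So for $|k|\geq2$ and $j(k)\geq0$, the coefficient of $\varepsilon^k$ in $\Psi$ is
$$(-1)^{|k|-1}\frac{\theta}{\prod_pk_p!}\,\frac{\Gamma(j(k)+|k|-1)}{\Gamma(j(k)+1)}.$$
This expression also gives the correct values $1+1/\alpha$ for $k=0$ and $1/p$ for $|k|=k_p=1$.

Now $x^\alpha\varepsilon^k=(n/\rho_\alpha)^{j(k)}\prod_p(\rho_p/\rho_\alpha)^{k_p}$. The power series for $\Psi$ converges, and each $\varepsilon_p$ is a constant times a negative power of $n$. Hence the terms with $j(k)<0$ contribute $o(1)$ in total, and the others give \eqref{aj}. Finally, for $A_2$, $B_2$, $G_2$, $A_3$, and $B_3$ or $C_3$, the exponent $j(k)$ has the respective form
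$$\frac25-\frac{k_1}{10},\qquad\frac13-\frac{k_1}9,\qquad\frac14-\frac{k_1}{10},\qquad\frac13-\frac{k_1}{15}-\frac{k_2}9-\frac{k_3}6,\qquad\frac14-\frac{k_1}{16}-\frac{k_2}{10}-\frac{k_3}8-\frac{k_4}7.$$
Its non-negative values are the listed sets $J$.
\end{proof}

\begin{example}
Write $r_p=\rho_p/p$, as in \cite{Au}. For $A_2$, formula \eqref{aj} gives $a_0=-27r_{1/2}^4/(2560\,r_{2/3}^3)$, in agreement with \cite[Section 11]{Au}, and \eqref{C} gives
$$C=2\cdot3^{3/10}\,5^{-1/2}\sqrt\pi\,\zeta(\tfrac53)^{1/10}\,\Gamma(\tfrac13)^{1/5}.$$
Formula \eqref{C} is the same as the general formula in \cite[Theorem 11.1]{Au}. The simplified values of $C$ printed in the examples there appear to omit the factor $K_\Phi^\alpha$ from $\rho_\alpha$; for $A_2$, the printed value has $2^{14/15}$ in place of $2$.
\end{example}

\end{document}
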